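\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\dd}{\textup{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[The generic dimension of the moduli space of a branch]{A short proof of the formula for the generic dimension of the moduli space of a plane branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Genzmer's formula for the generic dimension of the moduli space of a germ of irreducible plane curve. The Riemann--Roch formula bounds from below the codimension of every analytic class. The bound is attained by a curve constructed by gluing, whose logarithmic tangent bundle is an extension of two explicit line bundles.
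\end{abstract}

\maketitle

\section*{Introduction}

In his course of 1973 \cite{Zariski}, Zariski asked for a description of the moduli space $\mathbb{M}(S)$ of a plane branch $S$, that is, of the set of germs topologically equivalent to $S$ modulo $\textup{Diff}(\C^2,0)$. By finite determinacy, this set is the space of orbits of an algebraic group acting on an irreducible family of jets. Its \emph{generic dimension} $\dim_{\textup{gen}}\mathbb{M}(S)$ is the codimension of a generic orbit.

The first computations are those of Ebey \cite{Ebey} and of Zariski himself. In 1978, Delorme \cite{Delorme} treated branches with one Puiseux pair, and in 1988, Brian\c{c}on, Granger and Maisonobe \cite{BGM} treated the class of $x^a+y^b=0$. Hefez and Hernandes \cite{HH} later obtained normal forms for all branches. In 2016, Genzmer \cite{G1} found a closed formula for the generic dimension, from which the minimal Tjurina number of a branch was derived \cite{AABM,GH1}. He then extended his method, as an algorithm, to reducible curves \cite{G2,G3}. A constructive approach to the K\"ahler differentials of a branch is developed in \cite{FR}.

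The proofs of \cite{G1,G2,G3} go through the vector fields, or the $1$-forms, of smallest multiplicity tangent to a generic curve. In \cite{G1}, an auxiliary foliation is constructed and is carried to every curve of the topological class by a non-abelian deformation argument. A second deformation argument then shows that the Saito module of a generic curve has a balanced basis. In this article, we show that both arguments can be dispensed with. The curve that comes with the auxiliary foliation already has an orbit of maximal dimension, and one exact sequence proves it.

\subsection*{The dimension of the generic stratum.}

Let $S$ be a germ of reduced plane curve. Let
\[
E=E_1\circ\cdots\circ E_N:(\MM,D)\to(\C^2,0)
\]
be its minimal desingularization: the strict transform $S^E$ is smooth and the reduced total transform $B=D\cup S^E$ has normal crossings. We write $c_i$ for the center of $E_i$ and $D_i$ for the component of $D$ that it creates. We write $\nu_i$ for the multiplicity at $c_i$ of the reduced curve $(E_1\circ\cdots\circ E_{i-1})^{-1}(S)$. Each center is a singular point of that curve, so $\nu_i\geq2$. We call $S$ \emph{trivalent} if each $D_i$ meets the rest of $B$ in at most three points.

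\begin{thm*}[Dimension]
If $S$ is irreducible, or more generally trivalent, then
\[
\dim_{\textup{gen}}\mathbb{M}(S)=\sum_{i=1}^N\sigma(\nu_i),\qquad
\sigma(k)=\begin{cases}\frac{(k-3)^2}{4}&\text{if $k$ is odd,}\\[2pt] \frac{(k-2)(k-4)}{4}&\text{if $k$ is even.}\end{cases}
\]
\end{thm*}

\begin{rem*}
A branch is trivalent. So is the union of a branch and of one smooth curve or two transverse smooth curves, which is the extension considered in \cite{G1}. Indeed, at each center, the total transform consists of the strict transform of the branch and of at most two transverse smooth curves. Hence $D_i$, when it is created, meets the rest of the total transform in at most three points. The later blowing-ups do not change the number of these points.
\end{rem*}

\begin{example*}
For the branch $(t^9,t^{12}+t^{17})$, the $\nu_i$ are $9,4,5,5,4,3,3,3$. The generic dimension is $\sigma(9)+2\sigma(5)=11$.
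\end{example*}

For a smooth curve, both sides of the formula vanish. From now on, $S$ is singular.

\subsection*{The logarithmic tangent bundle.}

Let $TS$ be the sheaf on $\MM$ of vector fields tangent to $B$. It is a vector bundle of rank two, dual to $\Omega^1(\log B)$. For a coherent sheaf $\mathcal{V}$ on the germ $(\MM,D)$, we set $h^1(\mathcal{V})=\dim_\C H^1(D,\mathcal{V})$. The number $h^1(TS)$ is the codimension of the orbit of $S$, so the main theorem reduces to the following one.

\begin{thm}\label{thm:min}
Every reduced curve $S$ satisfies $h^1(TS)\geq\sum_i\sigma(\nu_i)$. If $S$ is trivalent, equality holds for some curve topologically equivalent to $S$.
\end{thm}

Let $F_i$ be the total transform in $\MM$ of the exceptional curve of $E_i$. We cut $\nu_i-2$ into two halves and define two effective divisors:
\[
a_i=\left\lceil\frac{\nu_i}{2}\right\rceil-1,\qquad b_i=\left\lfloor\frac{\nu_i}{2}\right\rfloor-1,\qquad A=\sum_i a_iF_i,\qquad Z=\sum_i b_iF_i .
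\]
The curve that gives the equality is provided by the next statement.

\begin{thm}\label{thm:ext}
Every trivalent topological class contains a curve $S$ for which there is an exact sequence
\[
0\to\OO(Z)\to TS\to\OO(A)\to0 .
\]
\end{thm}

The subbundle $\OO(Z)$ is tangent to a foliation, which is the auxiliary foliation of \cite[\S2.1]{G1}. The statement of Lemma \ref{lem:combi} below also comes from there; see \cite[Theorem 1]{G3} for arbitrary trees. We replace its inductive case analysis with a count. The gluing is that of Lins Neto \cite{LinsNeto}, with local models as in \cite{GH2}. Wahl \cite[Proposition 3.1]{Wahl2} obtains a similar exact sequence from the Euler field of a quasi-homogeneous surface singularity. That a Riemann--Roch bound should be attained by generic analytic structures is a theme of Nagy and N\'emethi \cite{NN}. To our knowledge, Theorem \ref{thm:ext} and its use to compute the generic dimension are new. No result of the papers quoted in this paragraph is assumed below.

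\subsection*{Structure of the article.}

The argument follows the chain
\begin{quote}
Theorem \ref{thm:ext} $\Longrightarrow$ Theorem \ref{thm:min} $\Longrightarrow$ Main Theorem.
\end{quote}
Section \ref{sec:orbits} recalls why $h^1(TS)$ is the codimension of an orbit, which gives the second implication. Theorem \ref{thm:ext} is proved in Section \ref{sec:foliation}, and the first implication in Section \ref{sec:RR}.

\section{Codimension of an orbit \& Theorem \ref{thm:min} $\Longrightarrow$ Main Theorem}\label{sec:orbits}

We write $j\to i$, and say that $j$ is \emph{proximate} to $i$, when $c_j$ lies on $D_i$. The divisors $F_i$ are pairwise orthogonal, and
\[
F_i^2=-1,\qquad D_i=F_i-\sum_{j\to i}F_j,\qquad K\sim\sum_iF_i,
\]
where $K$ is the canonical divisor of $\MM$. Under $E_i$, the reduced total transform is replaced by its pull-back minus $\nu_i-1$ times the new exceptional curve. Therefore $-(K+B)\sim\sum_i(\nu_i-2)F_i$, that is,
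\begin{equation}\label{eq:det}
\det TS\simeq\OO(-K-B)\simeq\OO(A+Z).
\end{equation}

We use the following classical facts, for which we refer to \cite{BHPV,Casas,GLS}.
\begin{itemize}
\item[(a)] The intersection form of $D$ is negative definite. One has $H^1(D,\OO)=0$, and $H^2(D,\mathcal{V})=0$ for every coherent sheaf $\mathcal{V}$. A line bundle on $(\MM,D)$ is determined by its degrees on the $D_i$.
\item[(b)] (Riemann--Roch.) If $\mathcal{V}$ is a vector bundle of rank $r$ and $Y$ is an effective divisor supported on $D$, then
$\chi(\mathcal{V}|_Y)=Y\cdot\det\mathcal{V}-\frac r2\,Y\cdot(Y+K)$.
\item[(c)] A smooth rational curve of self-intersection $-1$ in a smooth complex surface can be blown down to a smooth point.
\item[(d)] The topological class of $S$ determines, and is determined by, the dual tree of $D$ weighted by the numbers $D_i^2$ and $S^E\cdot D_i$.
\item[(e)] If $m_i$ is the multiplicity at $c_i$ of the strict transform of $S$, the ideal $I=H^0\left(D,\OO(-\sum m_iF_i)\right)$ of $\OO_2=\C\{x,y\}$ has colength $\sum m_i(m_i+1)/2$.
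\item[(f)] A reduced germ $f$ with Milnor number $\mu$ is $(\mu+1)$-determined, and its Jacobian ideal contains $\mm^\mu$, where $\mm$ is the maximal ideal of $\OO_2$.
\end{itemize}

Fix an integer $n$, large with respect to the topological class of $S$. Let $\Sigma\subset\OO_2/\mm^n$ be the set of jets of reduced equations of the curves in this class. Let $G$ be the algebraic group that acts on $\OO_2/\mm^n$ by changes of coordinates and multiplication by units. By (f), $\mathbb{M}(S)=\Sigma/G$. We shall see that $\Sigma$ is irreducible and constructible. The orbits of maximal dimension then fill a dense open subset of $\Sigma$, and
\begin{equation}\label{eq:gen}
\dim_{\textup{gen}}\mathbb{M}(S)=\min_{f\in\Sigma}\left(\dim\Sigma-\dim G\cdot f\right).
\end{equation}
For a branch, one may use parametrizations instead of equations, as in \cite{Zariski}. Passing from one to the other is an algebraic bijection on orbits, so the generic quotients have the same dimension.

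The next proposition is a form of the description of equisingular deformations due to Wahl \cite{Wahl1} and Mattei \cite{Mattei}. We include a proof for completeness.

\begin{prop}\label{prop:orbit}
The set $\Sigma$ is irreducible and constructible. For any curve $S=\{f=0\}$ of the class, $\dim\Sigma-\dim G\cdot f=h^1(TS)$.
\end{prop}

\begin{proof}
Let $\delta_i\in\{0,1,2\}$ be the number of exceptional components through $c_i$. The sequences of centers with the given proximity relations form an irreducible variety of dimension $\phi=\sum_{i\geq2}(2-\delta_i)$. By (e), the spaces $I/\mm^n$ form a vector bundle over it. In this bundle, the equations of the curves of the class desingularized by the given centers form a non-empty Zariski open set. This set maps onto $\Sigma$ with finite fibers, since a curve determines its centers up to numbering. So $\Sigma$ is irreducible and constructible, of dimension $\phi+\dim I/\mm^n$.

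Let $\Theta_i$ be the sheaf of vector fields tangent to the exceptional divisor of $E_1\circ\cdots\circ E_i$. By Hartogs' theorem, its global sections form a module $\g_i$ of vector fields on $(\C^2,0)$. The module $\g_1$ consists of those that vanish at $0$. Set $J_i=(f)+\g_i\cdot f$. The tangent space to $G\cdot f$ is $J_1/\mm^n$, and $J_N\subset I$. A vector field tangent to $S$ vanishes at each successive center, so it belongs to $\g_N$. Hence $X\mapsto X\cdot f$ induces an isomorphism $\g_1/\g_N\simeq J_1/J_N$, and
\begin{equation}\label{eq:codim}
\dim\Sigma-\dim G\cdot f=\dim I/J_N+\phi-\dim\g_1/\g_N .
\end{equation}

The map $X\mapsto (X\cdot f)/f$ gives an exact sequence
\[
0\to TS\to\Theta_N\to\OO(S^E)/\OO\to0 .
\]
The last sheaf meets $D$ in finitely many points, so it has no $H^1$. Since $H^1(D,\OO)=0$, multiplication by $f$ identifies its space of sections with $I/(f)$. Thus
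\begin{equation}\label{eq:h1}
h^1(TS)=\dim I/J_N+h^1(\Theta_N).
\end{equation}

Near $c_i$, in suitable coordinates, $\Theta_{i-1}$ has the basis $(\partial_x,\partial_y)$, $(x\partial_x,\partial_y)$ or $(x\partial_x,y\partial_y)$, according as $\delta_i=0$, $1$ or $2$. In the two charts of $E_i$, one sees that $\Theta_i$ is obtained from $E_i^*\Theta_{i-1}$ by twisting by $\OO(-D_i)$ the $2-\delta_i$ summands generated by $\partial_x$ or $\partial_y$. The sheaves $\OO$ and $\OO(-D_i)$ have no higher direct images, and their direct images are $\OO$ and the ideal of $c_i$. So $\Theta_i$ has no higher direct images, and its direct image has colength $2-\delta_i$ in $\Theta_{i-1}$. It follows that $h^1(\Theta_1)=0$ and that, for $i\geq2$,
\[
h^1(\Theta_i)-h^1(\Theta_{i-1})=2-\delta_i-\dim\g_{i-1}/\g_i .
\]
Summing gives $h^1(\Theta_N)=\phi-\dim\g_1/\g_N$. Hence (\ref{eq:codim}) and (\ref{eq:h1}) agree.
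\end{proof}

By (\ref{eq:gen}) and Proposition \ref{prop:orbit}, the generic dimension is the minimum of $h^1(TS)$ over the topological class. Theorem \ref{thm:min} therefore implies the main theorem.

\section{A line subbundle of $TS$ \& proof of Theorem \ref{thm:ext}}\label{sec:foliation}

Fix a trivalent topological class. We shall construct a curve of this class together with a line subbundle of $\Omega^1(\log B)$ isomorphic to $\OO(-A)$.

\subsection{The degrees of $A$.}

We identify $i$ with the vertex $D_i$ of the dual tree, and set
\[
p_i=A\cdot D_i,\qquad s_i=S^E\cdot D_i,\qquad v_i=(B-D_i)\cdot D_i\leq3,\qquad\Delta=\{i\mid p_i<0\}.
\]

\begin{lem}\label{lem:combi}
The following properties hold.
\begin{enumerate}
\item If $i\in\Delta$, then $p_i=-1$ and $v_i=3$.
\item No two vertices of $\Delta$ are adjacent.
\item Each connected component $\Gamma$ of the dual tree with $\Delta$ removed contains a vertex $i$ such that $p_i+s_i>0$.
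\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon_i=a_i-b_i\in\{0,1\}$, and call the vertex $i$ \emph{odd} if $\epsilon_i=1$. By (\ref{eq:det}), $2A\sim-(K+B)+\sum\epsilon_jF_j$. By adjunction, $(K+B)\cdot D_i=v_i-2$. Hence
\begin{equation}\label{eq:key}
2p_i=2-v_i-\epsilon_i+\sum_{j\to i}\epsilon_j .
\end{equation}
The right-hand side is at least $-2$. So if $i\in\Delta$, then $p_i=-1$ and $v_i=3$, which is (1). Moreover,
\begin{equation}\label{eq:odd}
\text{\emph{a vertex of $\Delta$ is odd, and no odd vertex is proximate to it.}}
\end{equation}

Next, in a connected set $V$ of vertices, every vertex $j$ except the smallest is proximate to a vertex of $V$. Indeed, blow down $D_N,\dots,D_{j+1}$. The image of $\bigcup_{i\in V}D_i$ is connected, and it is the union of the curves $D_i$ with $i\in V$ and $i\leq j$. So $D_j$ meets there some $D_i$ with $i\in V$ and $i<j$, which means that $j\to i$. Applied to two adjacent vertices, this remark and (\ref{eq:odd}) give (2).

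For (3), let $\partial\Gamma$ be the set of vertices of $\Delta$ adjacent to $\Gamma$, and take $V=\Gamma\cup\partial\Gamma$. By the remark and (\ref{eq:odd}), every odd vertex of $V$, with at most one exception, is proximate to a vertex of $\Gamma$. All the vertices of $\partial\Gamma$ are odd, so
\[
\sum_{i\in\Gamma}\sum_{j\to i}\epsilon_j\geq\sum_{i\in\Gamma}\epsilon_i+|\partial\Gamma|-1 .
\]
Since the dual graph is a tree, we also have
\[
\sum_{i\in\Gamma}v_i=2\left(|\Gamma|-1\right)+|\partial\Gamma|+\sum_{i\in\Gamma}s_i .
\]
Summing (\ref{eq:key}) over $\Gamma$ now yields $\sum_{i\in\Gamma}(2p_i+s_i)\geq1$. As $p_i$ and $s_i$ are non-negative on $\Gamma$, this proves (3).
\end{proof}

\subsection{The residues.}

Let $e_i=-D_i^2$, and set $r_i=0$ for $i\in\Delta$. We claim that there are \emph{positive} numbers $r_i$, $i\notin\Delta$, such that
\begin{equation}\label{eq:res}
e_ir_i=\sum_{j\text{ adjacent to }i}r_j+s_i+p_i\qquad\text{for all }i\notin\Delta .
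\end{equation}
On a component $\Gamma$, these equations say that $R=\sum_{i\in\Gamma}r_iD_i$ satisfies $R\cdot D_i=-(s_i+p_i)\leq0$ for all $i\in\Gamma$. They have a unique real solution, because the intersection form is definite. Write $R=R_+-R_-$, with $R_+$ and $R_-$ effective and without common component. Then $0\geq R\cdot R_-\geq-R_-^2$, so $R_-=0$. If $r_i=0$ for some $i\in\Gamma$, then (\ref{eq:res}) forces $s_i+p_i=0$, and $r_j=0$ for all the neighbours $j$ of $i$. This propagates through $\Gamma$ and contradicts Lemma \ref{lem:combi}(3). The claim follows.

\subsection{The curve.}

Let $U_i$ be the total space of the line bundle of degree $-e_i$ on $\mathbb{P}^1$, with charts $(x,y)$ and $(1/x,x^{e_i}y)$. We denote again by $D_i$ its zero section $\{y=0\}$. Mark the following distinct points $q\in\C$ of $D_i$, each with a weight $\lambda_q$:
\begin{itemize}
\item one point for each neighbour $j$ of $i$, with $\lambda_q=r_j$;
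\item $s_i$ \emph{branch points}, with $\lambda_q=1$;
\item if $i\notin\Delta$, $p_i$ \emph{extra points}, with $\lambda_q=1$.
\end{itemize}
For $i\notin\Delta$, consider on $U_i$ the form
\[
\omega_i=r_i\frac{\dd y}{y}+\sum_q\lambda_q\frac{\dd x}{x-q}.
\]
By (\ref{eq:res}), $\sum_q\lambda_q=e_ir_i$, so $\omega_i$ has no pole along the fiber $x=\infty$. Near a marked point $q$, set $u=x-q$. Then $\omega_i=r_i\,\dd y/y+\lambda_q\,\dd u/u+\dd h(u)$ with $h$ holomorphic. In the coordinates $u$ and $w=y\exp(h(u)/r_i)$, this reads
\begin{equation}\label{eq:local}
\omega_i=r_i\frac{\dd w}{w}+\lambda_q\frac{\dd u}{u}.
\end{equation}
For $i\in\Delta$, we use near $q$ the coordinates $u=x-q$ and $w=y$.

Now plumb thin neighbourhoods of the zero sections along the dual tree. For each edge $\{i,j\}$, a small bidisc around the corresponding point of $U_i$ is identified with one in $U_j$ by $(u,w)\mapsto(w,u)$. We obtain a smooth surface $\MM$ containing a divisor $D=\bigcup D_i$ with the prescribed tree and self-intersections. By (c), we can blow down $D_N,\dots,D_1$ in turn, which gives a map $E:(\MM,D)\to(\C^2,0)$. Let $S$ be the image of the fibers through the branch points. By (d), $S$ belongs to the given topological class, and $E$ is its minimal desingularization. Note that the fibers through the extra points are not part of $B=D\cup S^E$.

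\subsection{The subbundle.}

We define $\mathcal{L}\subset\Omega^1(\log B)$ by local generators.
\begin{itemize}
\item Along $D_i$ with $i\notin\Delta$, the generator is $\omega_i$, except at the extra points. It does not vanish as a section of $\Omega^1(\log B)$, since its residue $r_i$ along $D_i$ is not zero. At an extra point, the generator is
\[
u\,\omega_i=r_iu\frac{\dd w}{w}+\dd u,
\]
which does not vanish in the basis $(\dd w/w,\dd u)$.
\item Along $D_i$ with $i\in\Delta$, the generator is $\dd u/u$ at the marked points. Elsewhere, it is the differential of a local coordinate of the base $\mathbb{P}^1$. These sections do not vanish either.
\end{itemize}
The definitions agree at each corner $D_i\cap D_j$. By Lemma \ref{lem:combi}(2), we may assume that $i\notin\Delta$. If $j\notin\Delta$, then $\omega_i=\omega_j$ by (\ref{eq:local}). If $j\in\Delta$, then $\omega_i=r_i\,\dd w/w$, and $w$ is the coordinate $u$ of $U_j$. So $\mathcal{L}$ is a line subbundle of $\Omega^1(\log B)$.

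For $i\notin\Delta$, the form $\omega_i$ gives a meromorphic section of $\mathcal{L}|_{D_i}$ with $p_i$ simple poles and no zero. So $\mathcal{L}$ has degree $-p_i$ on $D_i$. For $i\in\Delta$, the bundle $\mathcal{L}|_{D_i}$ is that of the $1$-forms on $\mathbb{P}^1$ with at most simple poles at the $v_i$ marked points. By Lemma \ref{lem:combi}(1), its degree is $v_i-2=1=-p_i$. Hence $\mathcal{L}\simeq\OO(-A)$, by (a).

Dualizing the inclusion of $\mathcal{L}$ gives a surjection $TS\to\OO(A)$. Its kernel is a line bundle, isomorphic to $\OO(Z)$ by (\ref{eq:det}). This proves Theorem \ref{thm:ext}.\qed

\begin{example*}
For the class of $(t^9,t^{12}+t^{17})$, one finds
\[
(a_i)=(4,1,2,2,1,1,1,1),\qquad(p_i)=(1,1,0,-1,1,1,0,-1).
\]
Thus $\Delta=\{4,8\}$, and the components $\Gamma$ are $\{1\}$, $\{2,3\}$, $\{5,7\}$ and $\{6\}$. The residues are $(r_i)=\left(\frac14,\frac23,\frac13,0,\frac25,\frac13,\frac15,0\right)$, and $S^E$ is a fiber of $U_8$.
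\end{example*}

\section{Theorem \ref{thm:ext} $\Longrightarrow$ Theorem \ref{thm:min}}\label{sec:RR}

We have $a_i=b_i=(\nu_i-2)/2$ when $\nu_i$ is even, and $a_i-1=b_i=(\nu_i-3)/2$ when $\nu_i$ is odd. In both cases,
\begin{equation}\label{eq:sigma}
\sigma(\nu_i)=b_i(a_i-1)=\binom{a_i}{2}+\binom{b_i}{2}.
\end{equation}
The first expression will give the lower bound, and the second the upper bound.

\subsection{Step 1: the lower bound, for every curve.}

Since $H^2(D,TS(-Z))=0$, the space $H^1(D,TS)$ maps onto $H^1(Z,TS|_Z)$. By (b) and (\ref{eq:det}),
\[
-\chi(TS|_Z)=-Z\cdot(A+Z)+Z\cdot(Z+K)=Z\cdot(K-A)=\sum_ib_i(a_i-1).
\]
Therefore,
\begin{equation}\label{eq:lower}
h^1(TS)\geq h^1(TS|_Z)=h^0(TS|_Z)+\sum_i\sigma(\nu_i)\geq\sum_i\sigma(\nu_i).
\end{equation}

\subsection{Step 2: the upper bound, for one curve.}

Let $Y=\sum n_iF_i$ with all $n_i\geq0$, and consider the sequence
\[
0\to\OO\to\OO(Y)\to\OO(Y)|_Y\to0 .
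\]
By Hartogs' theorem, $\OO$ and $\OO(Y)$ have the same global sections. By (a), $\OO$ has no higher cohomology. So $\OO(Y)|_Y$ has no non-zero section, and it has the same $H^1$ as $\OO(Y)$. By (b),
\[
h^1(\OO(Y))=-\chi\left(\OO(Y)|_Y\right)=\tfrac12\,Y\cdot(K-Y)=\sum_i\binom{n_i}{2}.
\]
For the curve $S$ given by Theorem \ref{thm:ext}, we deduce from (\ref{eq:sigma}) that
\[
h^1(TS)\leq h^1(\OO(Z))+h^1(\OO(A))=\sum_i\sigma(\nu_i).
\]
Together with (\ref{eq:lower}), this proves Theorem \ref{thm:min}, and with it the main theorem.\qed

\medskip

The value of the smallest multiplicity in the Saito module, on which the proof of \cite{G1} rests, now comes as a consequence.

\begin{cor*}
Let $S$ be a trivalent curve whose orbit has maximal dimension. The smallest multiplicity of a vector field tangent to $S$ is $\lfloor\nu_1/2\rfloor$.
\end{cor*}

\begin{proof}
Equality holds in (\ref{eq:lower}), so $H^0(Z,TS|_Z)=0$. Every vector field tangent to $S$ is thus a section of $TS(-Z)$, and vanishes to order at least $b_1$ along $D_1$. For a vector field of multiplicity $k$, this order is $k-1$. Hence $k\geq b_1+1=\lfloor\nu_1/2\rfloor$. Conversely, by Saito's criterion \cite{Saito}, there are two vector fields tangent to $S$ whose determinant is a reduced equation of $S$. One of them has multiplicity at most $\lfloor\nu_1/2\rfloor$.
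\end{proof}

\end{document}
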